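\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\SIP}{SIP}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\range}{range}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Small Representations Kill Simple Intersection Maps]
{A Short Proof that Small Representations of the Mapping Class Group Kill
Nonseparating Simple Intersection Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K20; Secondary 20F38}
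\keywords{mapping class group, linear representations}

\begin{document}

\begin{abstract}
  Brevidelli proved that, in genus \(g \ge 7\), every representation of the
  pure mapping class group of dimension at most \(4g-4\) kills the
  nonseparating simple intersection maps, and hence is not faithful. We give a
  short proof, which uses two disjoint subsurfaces, one lantern relation and
  one braid relation. It involves no study of eigenvalues and no twisted
  cohomology. The same argument covers every genus \(g \ge 4\) and every
  dimension below \(4\lfloor g^2/4 \rfloor\).
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let \(\Sigma\) be a compact connected oriented surface of genus \(g\), with any
number of boundary components and marked points. We write \(\PMod(\Sigma)\) for
its \emph{pure mapping class group}, which consists of the isotopy classes of
orientation-preserving diffeomorphisms fixing every boundary point and every
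marked point. Let \(d(\Sigma) \le \infty\) be the least dimension of a faithful
complex representation of this group.

Franks--Handel \cite{franks-handel} and Korkmaz \cite{korkmaz-23} proved that,
for \(g \ge 3\), the group \(\PMod(\Sigma)\) has no nontrivial representation
of dimension below \(2g\). Korkmaz also proved that the symplectic
representation is the only nontrivial one in dimension \(2g\), and that
\(d(\Sigma) \ge 3g-2\). Under further hypotheses on \(\Sigma\), the
classification was carried to dimension \(2g+1\) by Kasahara \cite{kasahara}
and to dimension \(3g-3\) by Kaufmann--Salter--Zhang--Zhong \cite{kszz}.

Two simple closed curves \(a, b\) form a \emph{simple intersection pair} if
their geometric intersection number is \(2\) and their algebraic intersection
number is \(0\). The pair is \emph{nonseparating} if \(\Sigma \setminus (a \cup
b)\) is connected. The commutators \([T_a, T_b]\) of the Dehn twists about such
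nonseparating pairs generate a subgroup \(\SIP_0(\Sigma)\). Brevidelli
\cite[Theorems~1 and~5.1]{brevidelli-25} showed that every \(d\)-dimensional
representation kills \(\SIP_0(\Sigma)\) if \(g \ge 7\) and \(d \le 4g-4\), or
if \(g \ge 4\) and \(d < 4g-4\). In particular, \(d(\Sigma) \ge 4g-3\) for \(g
\ge 7\).

The purpose of this article is to give a simpler proof of Brevidelli's theorem.
The proof yields a larger range at no extra cost.

\begin{main-theorem}[Theorem~\ref{thm:main-real}]\label{thm:main}
  Suppose \(\Sigma\) has genus \(g \ge 4\). Every homomorphism \(\rho :
  \PMod(\Sigma) \to \GL_d(\CC)\) with \(d < 4 \lfloor g^2/4 \rfloor\) is
  trivial on \(\SIP_0(\Sigma)\). Consequently, \(d(\Sigma) \ge 4 \lfloor g^2/4
  \rfloor\).
\end{main-theorem}

For \(g \ge 4\) we have \(4 \lfloor g^2/4 \rfloor \ge g^2 - 1 > 4g-4\), so
Theorem~\ref{thm:main} contains both cases of Brevidelli's theorem.

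Put \(M_a = \rho(T_a) - 1\). Like the original proof, ours passes through the
relation
\begin{equation}\label{eq:intro}
  M_b M_a = 0
  \quad \text{for \(a\) nonseparating and \(b\) disjoint from \(a\),}
\end{equation}
which is \cite[Corollary~4.3]{brevidelli-25}. In that paper it comes from a
case analysis of the eigenspaces of \(\rho(T_a)\). The analysis depends on the
unipotency theorem of \cite{kszz}, the uniqueness of the symplectic
representation, a result of Kasahara on crossed homomorphisms and Kawazumi's
computation of stable twisted cohomology. The theorem is then deduced from a
dimension count for \(6g-6\) matrices attached to a special pants
decomposition.

We use none of these ingredients. To obtain (\ref{eq:intro}), we restrict
\(\rho\) to two disjoint subsurfaces of genus about \(g/2\). A composition
factor on which both have non-Abelian image is a tensor product of dimension at
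least \(4\lfloor g^2/4 \rfloor\), so there is no such factor. Because the
augmentation ideal of a perfect group equals its own square, this gives an
identity on all of \(\CC^d\), and extensions never have to be examined. To
finish, we show by a direct computation that \(M_a M_b = 0\) for every
nonseparating simple intersection pair. The only result on representations of
mapping class groups that we quote is the bound \(2g\) of Franks--Handel and
Korkmaz, which the original proof also needs.

Several of these ideas have precedents. Splitting composition factors into
tensor products is the method of Kionke--Schesler \cite{kionke-schesler}, and
it is applied to disjoint subsurfaces in \cite[\S3]{brevidelli-25} to obtain
other lower bounds. The use of perfect commutator subgroups to pass from the
quotients of a flag to the whole space is due to Franks--Handel and Korkmaz.
Our Lemma~\ref{thm:product} is a version, for two commuting groups, of the flag
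triviality criterion \cite[Lemma~7.1]{korkmaz-23}.

The closest work is Brevidelli's recent sequel \cite{brevidelli-26}, whose main
theorems concern unmarked surfaces with at most one boundary component. Its
Theorem~A says that, for \(g \ge 3\), a representation of any dimension
satisfying (\ref{eq:intro}) kills the Chillingworth subgroup when there is one
boundary component, and the Torelli group when there is none. Both subgroups
contain \(\SIP_0(\Sigma)\), so for these surfaces the outcome of our second
step is already known. Combining Theorem~A with a criterion from \cite{kszz},
the sequel classifies the representations of dimension at most \(4g-4\) for \(g
\ge 4\). With one boundary component, it also proves \(d(\Sigma) > g(g-1)\) by
induction on the genus. That induction places a deep term of a derived series
in the kernel, and leaves (\ref{eq:intro}) open in this range. Our main new
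point is the direct proof of (\ref{eq:intro}).

\begin{remark}
  Proposition~\ref{thm:annihilation} below shows that
  \cite[Theorem~A]{brevidelli-26} applies to all representations of dimension
  below \(4 \lfloor g^2/4 \rfloor\) when \(g \ge 4\). In particular, those of
  dimension at most \(g(g-1)\) kill the Chillingworth subgroup or the Torelli
  group, as appropriate. This settles \cite[Question~2]{brevidelli-26} for \(g
  \ge 4\). Our proof of Theorem~\ref{thm:main} uses no result of
  \cite{brevidelli-25} or \cite{brevidelli-26}.
\end{remark}

\subsection{Outline of the Paper}

The facts we quote are listed in \S\ref{sec:background}. We prove
(\ref{eq:intro}) in \S\ref{sec:commuting} and deduce Theorem~\ref{thm:main} in
\S\ref{sec:main}.

\section{Background on Mapping Class Groups}
\label{sec:background}

Surfaces are compact, connected and oriented. Curves are simple and closed,
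avoid the marked points, and are taken up to isotopy. If \(S \subseteq \Sigma\)
is a subsurface, extension by the identity gives a homomorphism \(\PMod(S) \to
\PMod(\Sigma)\). We omit it from the notation, and never need it to be
injective. For a nonseparating curve \(a\), let \(\Sigma_a\) be the complement
of an open annular neighborhood of \(a\). It has genus \(g-1\).

\subsection{Curves \& Relations}
\label{sec:relations}

The following standard facts can be found in \cite[\S1.3, Chapter~3 and
Proposition~5.1]{farb-margalit}.

\begin{enumerate}
  \item \textbf{Conjugation and commutation.} We have \(f T_a f^{-1} =
    T_{f(a)}\). Two Dehn twists commute exactly when their curves can be made
    disjoint.

  \item \textbf{The braid relation.} If \(a\) and \(b\) meet once, then \(T_a
    T_b T_a = T_b T_a T_b\).

  \item \textbf{The lantern relation.} If \((a,b)\) is a simple intersection
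    pair, a regular neighborhood \(S\) of \(a \cup b\) is a four-holed sphere.
    It contains a curve \(c\), whose geometric intersection number in \(S\)
    with each of \(a\) and \(b\) is \(2\), such that \(T_c T_a T_b\) is the
    product of the twists about the four components of \(\partial S\).

  \item \textbf{Change of coordinates.} The group \(\PMod(\Sigma)\) is
    transitive on nonseparating curves. If each of \(x\) and \(y\) meets \(a\)
    once, then \(f(x) = y\) for some \(f \in \PMod(\Sigma_a)\).
\end{enumerate}

For the last assertion, isotope \(x\) and \(y\) to agree near \(a\). They then
give two arcs in \(\Sigma_a\) with the same endpoints, lying on distinct
boundary components. Cutting along either arc gives a connected surface of the
same type, so the classification of surfaces provides \(f\).

\subsection{The Work of Franks--Handel, Korkmaz \& McCarthy}

We need two results, both valid with boundary components and marked points. The
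first is \cite[Theorems~2.7 and~4.2]{korkmaz-mccarthy} together with Powell's
theorem \cite{powell}. See \cite{korkmaz-23} (\S3 of the arXiv version) for the
statements in this generality.

\begin{theorem}[Korkmaz--McCarthy, Powell]\label{thm:perfect}
  Let \(S\) have genus \(h \ge 2\), and let \(a, b \subseteq S\) meet once. The
  commutator subgroup of \(\PMod(S)\) is perfect, and it is the normal closure
  of \(T_a T_b^{-1}\) in \(\PMod(S)\). For \(h \ge 3\) it is all of
  \(\PMod(S)\).
\end{theorem}

\begin{corollary}\label{thm:spread}
  Let \(S\) have genus at least \(3\), and let \(a, b \subseteq S\) meet once.
  A representation of \(\PMod(S)\) in which \(T_a T_b^{-1}\) acts trivially is
  trivial.
\end{corollary}

\begin{theorem}[Franks--Handel \cite{franks-handel}; Korkmaz, Theorem~1
  \cite{korkmaz-23}]\label{thm:fhk}
  If \(S\) has genus \(h \ge 2\), every complex representation of \(\PMod(S)\)
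  of dimension below \(2h\) has Abelian image.
\end{theorem}

\section{Commuting Subgroups of the Mapping Class Group}
\label{sec:commuting}

We start with a lemma about arbitrary groups. For linear spaces of matrices
\(I\) and \(J\), we write \(IJ\) for the span of the products \(AB\) with \(A
\in I\) and \(B \in J\).

\begin{lemma}\label{thm:product}
  For \(i = 1, 2\), let \(K_i\) be a perfect subgroup of a group \(G_i\), and
  suppose \(K_i\) acts trivially in every complex representation of \(G_i\) of
  dimension below \(d_i\). If \(\rho : G_1 \times G_2 \to \GL_d(\CC)\) is a
  representation with \(d < d_1 d_2\), then
  \[
    (\rho(k_1) - 1)(\rho(k_2) - 1) = 0
    \quad \text{for all } k_1 \in K_1,\ k_2 \in K_2.
  \]
\end{lemma}

\begin{proof}
  Let \(J_i\) be the span of the matrices \(\rho(k) - 1\) with \(k \in K_i\).
  The identity
  \[
    \rho(kk') - 1
    = (\rho(k) - 1) + (\rho(k') - 1) + (\rho(k) - 1)(\rho(k') - 1)
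  \]
  shows that \(J_i^2 \subseteq J_i\), and that \(k \mapsto \rho(k) - 1\)
  defines a homomorphism from \(K_i\) to the additive group \(J_i/J_i^2\). This
  homomorphism vanishes because \(K_i\) is perfect, so \(J_i^2 = J_i\). As
  \(J_1\) commutes with \(J_2\), the product \(J = J_1 J_2\) also satisfies
  \(J^2 = J\).

  Take a composition series of \(\CC^d\) under \(G_1 \times G_2\). Each factor
  is irreducible, and so has the form \(W_1 \otimes W_2\) with \(W_i\) a
  representation of \(G_i\) \cite[Proposition~2.3.23]{kowalski}. Since \(d <
  d_1 d_2\), we have \(\dim W_i < d_i\) for some \(i\). Then \(J_i\), and hence
  \(J\), acts as zero on this factor. Thus \(J\) maps each term of the series
  into the next smaller one, and \(J = J^d = 0\).
\end{proof}

Given \(\rho : \PMod(\Sigma) \to \GL_d(\CC)\), we write \(L_a = \rho(T_a)\) and
\(M_a = L_a - 1\).

\begin{proposition}\label{thm:annihilation}
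  Suppose \(g \ge 4\) and \(d < 4 \lfloor g^2/4 \rfloor\). Then
  \begin{equation}\label{eq:absorb}
    \rho(f) M_a = M_a = M_a \rho(f)
    \quad \text{for all nonseparating \(a\) and all \(f \in \PMod(\Sigma_a)\).}
  \end{equation}
\end{proposition}

\begin{proof}
  Choose disjoint subsurfaces \(S_1, S_2 \subseteq \Sigma\), each with one
  boundary component, of genera \(g_1 = \lfloor g/2 \rfloor\) and \(g_2 =
  \lceil g/2 \rceil\). Then \(g_i \ge 2\) and \((2g_1)(2g_2) = 4 \lfloor g^2/4
  \rfloor\). Pick curves \(a_i, b_i \subseteq S_i\) meeting once. By change of
  coordinates we may arrange that \(a_1 = a\). Put \(k_i = T_{a_i}
  T_{b_i}^{-1}\) and \(N_i = \rho(k_i) - 1\). By Theorems~\ref{thm:perfect}
  and~\ref{thm:fhk}, Lemma~\ref{thm:product} applies with \(G_i = \PMod(S_i)\),
  \(K_i = [G_i, G_i]\) and \(d_i = 2g_i\). It gives \(N_1 N_2 = 0\).

  Let \(\Sigma'\) be the complement of a small open regular neighborhood of
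  \(a_2 \cup b_2\). It contains \(S_1\) and has genus \(g - 1 \ge 3\). The
  action of \(\PMod(\Sigma')\) commutes with \(N_2\), so it preserves \(\range
  N_2\). Since \(N_1 N_2 = 0\), the element \(k_1\) acts trivially on this
  subspace. By Corollary~\ref{thm:spread}, so does all of \(\PMod(\Sigma')\),
  and in particular \(T_a\). Hence \(N_2 M_a = M_a N_2 = 0\).

  Likewise, the action of \(\PMod(\Sigma_a)\) commutes with \(M_a\), so it
  preserves \(\range M_a\). We have just seen that \(k_2\) acts trivially on
  this subspace. By Corollary~\ref{thm:spread}, so does all of
  \(\PMod(\Sigma_a)\), which proves (\ref{eq:absorb}).
\end{proof}

Taking \(f = T_b\) in (\ref{eq:absorb}) gives (\ref{eq:intro}). Here \(b\) may
be a parallel copy of \(a\), so (\ref{eq:absorb}) also implies
\begin{equation}\label{eq:square}
  M_a^2 = 0 \quad \text{and} \quad L_a^{-1} = 1 - M_a
  \quad \text{for all nonseparating \(a\).}
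\end{equation}

\section{Simple Intersection Maps \& Faithful Representations}
\label{sec:main}

The next step makes no assumption on the dimension.

\begin{proposition}\label{thm:sip}
  Suppose \(\rho : \PMod(\Sigma) \to \GL_d(\CC)\) satisfies
  {\normalfont (\ref{eq:absorb})}. Then \(M_a M_b = 0\) for every nonseparating
  simple intersection pair \((a,b)\).
\end{proposition}

\begin{proof}
  Let \(S\) and \(c\) be as in the lantern relation. For any two distinct
  curves \(u, v \in \{a,b,c\}\), there is a curve in \(\Sigma\) which meets
  \(u\) once and misses \(v\). Indeed, \(v\) cuts \(S\) into two pairs of
  pants. In either one, \(u\) appears as a single arc separating the two
  boundary circles other than \(v\). Join these circles by an arc in that pair
  of pants crossing \(u\) once, and close it up through \(\Sigma \setminus S\),
  which is connected. It follows that \(a\), \(b\) and \(c\) are nonseparating.
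  It also follows that there are curves \(x\) and \(y\), each meeting \(a\)
  once, with \(x\) disjoint from \(b\) and \(y\) disjoint from \(c\). They are
  nonseparating too, and (\ref{eq:absorb}) gives
  \[
    M_x M_b = 0, \qquad M_y M_c = 0.
  \]

  Expanding the braid relation \(L_a L_x L_a = L_x L_a L_x\) with the help of
  (\ref{eq:square}), we find \(M_a + M_a M_x M_a = M_x + M_x M_a M_x\).
  Multiplying on the right by \(M_b\) gives
  \begin{equation}\label{eq:braid}
    M_a M_b = - M_a M_x M_a M_b.
  \end{equation}

  Next, choose \(f \in \PMod(\Sigma_a)\) with \(f(x) = y\). By
  (\ref{eq:absorb}),
  \begin{equation}\label{eq:change}
    M_a M_y M_a = M_a \rho(f) M_x \rho(f)^{-1} M_a = M_a M_x M_a.
  \end{equation}

  Finally, the lantern relation writes \(T_c T_a\) as the product of
  \(T_b^{-1}\) and four twists about curves disjoint from \(b\). Hence \(L_c
  L_a M_b = M_b\) by (\ref{eq:absorb}). So \(L_a M_b = L_c^{-1} M_b\), which by
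  (\ref{eq:square}) reads
  \begin{equation}\label{eq:lantern}
    M_a M_b = - M_c M_b.
  \end{equation}

  Applying (\ref{eq:braid}), (\ref{eq:change}) and (\ref{eq:lantern}) in turn,
  \[
    M_a M_b
    = - M_a M_x M_a M_b
    = - M_a M_y M_a M_b
    = M_a M_y M_c M_b
    = 0. \qedhere
  \]
\end{proof}

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:main-real}
  Suppose \(\Sigma\) has genus \(g \ge 4\), and let \(\rho : \PMod(\Sigma) \to
  \GL_d(\CC)\) be a representation with \(d < 4 \lfloor g^2/4 \rfloor\). Then
  \(\SIP_0(\Sigma) \le \ker \rho\), and \(\rho\) is not faithful.
\end{theorem}

\begin{proof}
  If \((a,b)\) is a nonseparating simple intersection pair, so is \((b,a)\).
  Propositions~\ref{thm:annihilation} and~\ref{thm:sip} give \(M_a M_b = 0 =
  M_b M_a\). Thus \(L_a\) and \(L_b\) commute, and \(\rho\) kills every
  generator \([T_a, T_b]\) of \(\SIP_0(\Sigma)\).

  Such a pair exists, since \(\Sigma\) can be built by gluing a four-holed
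  sphere, along its whole boundary, to a connected surface of genus \(g-3\).
  Its curves cannot be made disjoint, so \([T_a, T_b]\) is a nontrivial element
  of \(\ker \rho\).
\end{proof}

\end{document}
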